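\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{core}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf Unimodality and monotonicity for partitions\\ with parts in an arbitrary set}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
We show that inequalities of the type proved by Ji and Zang for the crank hold for partitions with parts in an arbitrary set $A$, under an arithmetic condition on finitely many of its elements. Nothing is assumed about the growth or regularity of $A$. Let $B_A(m,n)$ count the pairs of partitions with parts in $A$, total size $n$ and birank $m$. We prove that $B_A(m,n)$ decreases in $|m|$ and increases in $n$, except within a bounded distance of the edge of its support, and we determine exactly when it is unimodal in $m$ for all large $n$. The decrease in $|m|$ is also proved for Dyson's rank. In one variable, the method gives the optimal uniform version of the Bateman--Erd\H os theorem. If $A\cap[1,a]$ has property $P_r$, then the $r$th difference of the partition function $p_A(n)$ is positive for $n\ge C_ra^{4r+4}$, whatever the larger elements of $A$ are, and the exponent is best possible. Under property $P_{r+1}$, we also find the best constant, $\pi/\sqrt6$, in the estimate conjectured by Bateman and Erd\H os and proved by Bell.

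\medskip
\noindent{\bf Keywords}: Partition, birank, rank, unimodal, Bateman--Erd\H os theorem

\noindent{\bf 2020 Mathematics Subject Classification.} 11P81, 11P82, 05A17, 05A20

\section{Introduction}

The rank of Dyson \cite{Dyson} and the crank of Andrews and Garvan \cite{AG} were introduced to explain Ramanujan's congruences. For pairs of partitions $(\lambda,\mu)$, the same role is played modulo $5$ by the birank of Hammond and Lewis \cite{HL}, which is the number of parts of $\lambda$ minus the number of parts of $\mu$. This paper concerns the shape of the distributions of such statistics.

Let $M(m,n)$ and $N(m,n)$ count the partitions of $n$ with crank $m$ and with rank $m$, respectively. For a set $A$ of positive integers, let $p_A(n)$ count the partitions of $n$ with parts in $A$. Ji and Zang \cite{JZ} obtained the following inequalities, the last of which is a tool for proving the first two.

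\begin{thm}[Ji and Zang]\label{JZ}
We have
\begin{align*}
M(m,n)&\ge M(m,n-1)&&\text{for } n\ge14,\ 0\le m\le n-2,\\
M(m,n)&\ge M(m+1,n)&&\text{for } n\ge44,\ 0\le m\le n-2,\\
p_{\{2,\dots,k\}}(n)&\ge p_{\{2,\dots,k\}}(n-1)&&\text{for } n\ge14,\ k\ge5.
\end{align*}
\end{thm}

Bringmann, Man and Rolen \cite{BMR} then proved the unimodality of the rank. The log-concavity conjectures of \cite{JZ} were settled by Mao, Shi and Zhu \cite{MSZ} and by Mao and Shi \cite{MS}. Unimodality questions for the birank and for other cranks of colored partitions were raised by Fu and Tang \cite{FT} and by Bringmann, Gomez, Rolen and Tripp \cite{BGRT}. All these works treat specific generating functions.

For monotonicity in one variable there is a classical theorem which applies to every set. Put $\Delta f(n)=f(n)-f(n-1)$, where all sequences vanish at negative arguments. A set has \emph{property $P_r$} if, for each $d\ge2$, at least $r+1$ of its elements are not divisible by $d$.

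\begin{thm}[Bateman and Erd\H os; Bell]\label{BE}
We have $\Delta^rp_A(n)>0$ for all large $n$ if and only if $A$ has property $P_r$. In that case $\Delta^{r+1}p_A(n)/\Delta^rp_A(n)=O_{A,r}(n^{-1/2})$.
\end{thm}

The first assertion is from \cite{BE}. The second was conjectured there and proved in \cite{Bell}. A comparison of the two theorems raises two questions. Is there a theorem on unimodality which applies to arbitrary sets? And is the uniformity of the threshold $14$ in $k$ an instance of a general fact? We answer both in the affirmative.

Let $B_A(m,n)$ count the pairs of partitions with parts in $A$, total size $n$ and birank $m$, so that
\begin{equation}\label{gf}
\sum_{m,n}B_A(m,n)z^mq^n=\prod_{b\in A}\frac1{(1-zq^b)(1-z^{-1}q^b)}.
\end{equation}
Throughout, $s=\min A$. We have $B_A(-m,n)=B_A(m,n)$, and $B_A(m,n)=0$ if $n<s|m|$.

A \emph{balanced family} in $A$ is a finite collection of disjoint two-element subsets of $A\setminus\{s\}$ such that, for each prime $p$, at least $16$ of the pairs have a sum not divisible by $p$. We call $A$ \emph{admissible} if it contains a balanced family. Some arithmetic condition is needed: if all parts are odd, then $B_A(m,n)=0$ whenever $m+n$ is odd.

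Our condition is mild. Suppose that $A$ has infinitely many even elements and, for each prime $p$, infinitely many elements not divisible by $p$. Then, for each $p$, there are infinitely many disjoint pairs with sum prime to $p$. Take any $16$ disjoint pairs, and for each prime dividing one of their sums add $16$ new pairs with sums prime to it. This gives a balanced family. Every superset of an admissible set is admissible.

\begin{thm}\label{main}
Suppose that $A$ contains a balanced family of $k$ pairs, all lying in $[1,a]$. There are $N,c>0$, depending only on $a$, such that for $m\ge0$ and $n-sm\ge N$,
\begin{align}
B_A(m,n)-B_A(m,n-1)&>0,\label{main1}\\
B_A(m,n)-B_A(m+1,n)&\ge c\,(n-sm)^{k-1}.\label{main2}
\end{align}
\end{thm}

\begin{core}\label{crit}
Let $A$ be admissible. The sequence $\{B_A(m,n)\}_m$ is unimodal for all large $n$ if and only if
\begin{equation}\label{edge}
(1-x^s)\prod_{b\in A,\ b>s}\frac1{1-x^{b-s}}\prod_{b\in A}\frac1{1-x^{b+s}}
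\end{equation}
has nonnegative coefficients. Only the first $N$ coefficients need to be checked. The condition holds if $2s\in A$, and for $s=1$ it is equivalent to $2\in A$.
\end{core}

For example, the birank is eventually unimodal for every set containing the Fibonacci numbers, and one threshold serves for all these sets.

There is a similar result for the rank. The Durfee symbol \cite{Andrews} of a partition records the columns to the right of its Durfee square and the rows below it. Let $N_A(m,n)$ count the partitions of $n$ with rank $m$ whose Durfee symbol has all its entries in $A$.

\begin{thm}\label{rank}
Let $A$ be infinite and admissible. There is $N'$ such that $N_A(m,n)>N_A(m+1,n)$ for $m\ge0$ and $n-sm\ge N'$.
\end{thm}

When $A$ is the set of all positive integers, this recovers the inequality of \cite{BMR} for large $n-m$. We claim no novelty for that set in any of the results above. Our method does not cover the analogue of the crank itself for arbitrary $A$; see Section~\ref{sec8}.

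In one variable we determine the exact order of the threshold.

\begin{thm}\label{unif}
For each $r\ge1$ there is a constant $C_r$ with the following property. If $A\cap[1,a]$ has property $P_r$ and $n\ge C_ra^{4r+4}$, then
\[
\Delta^rp_A(n)>0\qquad\text{and}\qquad
\frac{|\Delta^{r+1}p_A(n)|}{\Delta^rp_A(n)}\le\frac{C_ra^{2r+2}}{\sqrt n}.
\]
If moreover $A\subseteq[1,a]$, then $\Delta^rp_A(n)>0$ already for $n\ge C_ra^{2r+2}$.
\end{thm}

Since $\{2,3,4,5\}$ has property $P_1$, a single threshold for monotonicity serves for all of its supersets. Each of the three powers of $a$ in Theorem~\ref{unif} is optimal.

\begin{thm}\label{sharp}
For each $r\ge1$ there is $c>0$ such that, for infinitely many $a$, some set $S\subseteq[1,a]$ with property $P_r$ satisfies the following.
\begin{itemize}
\item[\rm(1)] $\Delta^rp_S(n)<0$ for some $n\ge ca^{2r+2}$.
\item[\rm(2)] $\Delta^rp_A(n)<0$ for some $A$ with $A\cap[1,a]=S$ and some $n\ge ca^{4r+4}$.
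\item[\rm(3)] For every $n\ge a^{4r+4}$ there is $A$ with $A\cap[1,a]=S$ and
$|\Delta^{r+1}p_A(n)|>ca^{2r+2}n^{-1/2}|\Delta^rp_A(n)|$.
\end{itemize}
\end{thm}

Finally, under property $P_{r+1}$ the unrestricted partition function is extremal in Bell's estimate.

\begin{thm}\label{const}
Let $r\ge0$. If $A$ has property $P_{r+1}$, then
\[
\limsup_{n\to\infty}\sqrt n\,\frac{\Delta^{r+1}p_A(n)}{\Delta^rp_A(n)}\le\frac{\pi}{\sqrt6}.
\]
\end{thm}

By the Hardy--Ramanujan expansion, equality holds for the set of all positive integers.

Section~\ref{sec2} outlines the method. Section~\ref{sec3} proves Theorem~\ref{unif}, and Section~\ref{sec4} proves Theorems~\ref{sharp} and~\ref{const}. Section~\ref{sec5} establishes a positivity lemma in two variables, and Section~\ref{sec6} decomposes the generating function of $B_A(m,n)-B_A(m+1,n)$. These are combined in Section~\ref{sec7} to prove Theorem~\ref{main}, Corollary~\ref{crit} and Theorem~\ref{rank}. Section~\ref{sec8} poses two problems.

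\section{The outline of the proofs of Theorems~\ref{main} and~\ref{unif}}\label{sec2}

Let $R=p_{A'}$, where $A'$ is any set, and let $\sigma(j)$ be the sum of the divisors of $j$. Logarithmic differentiation of the generating function gives
\begin{equation}\label{rec}
nR(n)=\sum_{j\ge1}\Bigl(\sum_{b\in A',\ b\mid j}b\Bigr)R(n-j)\le\sum_{j\ge1}\sigma(j)R(n-j).
\end{equation}
This recurrence is classical; see Erd\H os \cite{Erdos}. The device of splitting off a finite subset of the parts is also old, and \cite{BE,Bell} are the closest earlier works.

We write the generating function of $\Delta^rp_A$ as a rational function $\Phi$, built from the small parts, times the generating function of $R$. The coefficients of $\Phi$ are eventually positive and grow at least linearly. Inequality \eqref{rec} shows that they outweigh the finitely many negative ones, at a rate which does not depend on $A'$.

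In two variables we use the same idea in the cone of characters of $\mathfrak{sl}_2$, a standard tool for unimodality \cite{Stanley}. Positivity in this cone only compares $m$ with $m+2$. However, a character multiplied by $w=z+2+z^{-1}$ is unimodal. We therefore divide six of the factors in \eqref{gf} by $w$, with remainder. The $z$-derivative of the product then shows that the remainder is dominated by the quotient.

\section{The monotonicity property of $p_A(n)$}\label{sec3}

In this section implied constants depend only on $r\ge1$. Let $S\subseteq[1,a]$ have property $P_r$. Taking $d$ to be an element of $S$ greater than $1$, we see that $k=|S|\ge r+2$. Put
\[
\kappa=k-r-1\ge1,\qquad \Pi=\prod_{b\in S}b,\qquad T=a^{2r+2},\qquad
\psi(x)=\frac{x^\kappa}{\kappa!\,\Pi},\qquad f=\Delta^rp_S.
\]
We first estimate Sylvester's waves, uniformly in $k$.

\begin{lem}\label{waves}
There is $C_0=C_0(r)\ge10$ such that, for integers $X\ge C_0T$ and $0\le x\le X$,
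\[
|f(x)-\psi(x)|\le C_0\frac TX\,\psi(X).
\]
\end{lem}

\begin{proof}
Let $\rho=\kappa/X$. Since $k\le a$ and $X\ge10a^4$, we have $a^2\rho\le1/(10a)$. The function $\Phi(q)=(1-q)^r\prod_{b\in S}(1-q^b)^{-1}$ vanishes at infinity, so
\begin{equation}\label{res}
f(x)=\sum_\zeta\frac{\zeta^{-x}}{2\pi i}\oint_{|t|=\rho}\Phi(\zeta e^{-t})e^{xt}\,dt.
\end{equation}
Here $\zeta$ runs over the at most $a^2$ poles of $\Phi$, whose arguments differ by at least $2\pi/a^2$. On the contour $|e^{xt}|\le e^\kappa$, and Stirling's formula gives
\[
e^\kappa\rho^{-\kappa}\Pi^{-1}\ll\sqrt k\,\psi(X).
\]
We have $\Phi(e^{-t})=t^{-\kappa-1}\Pi^{-1}(1+O(a^2\rho))$ on the contour. Hence the term $\zeta=1$ equals $\psi(x)+O(a^2\rho\sqrt k\,\psi(X))$, and $a^2\rho\sqrt k\le T/X$.

Let $\zeta=e^{2\pi ih/d}$ with $d\ge2$ and $\gcd(h,d)=1$, and let $\|\cdot\|$ denote the distance to the nearest integer. If $d\mid b$, then $|1-\zeta^be^{-bt}|^{-1}\le(1+b\rho)/(b\rho)$. If $d\nmid b$, then
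\[
|1-\zeta^be^{-bt}|\ge4\|bh/d\|-2a\rho\ge\|bh/d\|.
\]
Thus the term of $\zeta$ in \eqref{res} is $O(\sqrt k\,\psi(X)\rho^{-r}\omega(\zeta))$, where
\[
\omega(\zeta)=\prod_{b\in S,\ d\nmid b}\frac{a\rho}{\|bh/d\|}.
\]
Each factor of $\omega(\zeta)$ is at most $a^2\rho\le1/a$. It remains to show that
\begin{equation}\label{omega}
\sqrt k\,\rho^{-r}\sum_{\zeta\ne1}\omega(\zeta)\ll T/X.
\end{equation}
The poles for which $\omega(\zeta)$ has at least $r+5$ factors contribute at most
\[
\sqrt k\,\rho^{-r}a^2(a^2\rho)^{r+1}a^{-4}\le T/X.
\]

Let $\mathcal D$ be the set of orders of the other poles $\zeta\neq1$. If $d\nmid b$ and $g=\gcd(b,d)$, then $bh/d$ is a nonzero multiple of $g/d$ modulo $1$, and each value is taken at most $g$ times. Hence $\sum_h\|bh/d\|^{-r-1}\le4d^{r+1}$. Keeping $r+1$ factors of $\omega$ and using H\"older's inequality, we get
\begin{equation}\label{holder}
\sum_h\omega(e^{2\pi ih/d})\le4(a\rho d)^{r+1}.
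\end{equation}

We claim that $\sum_{d\in\mathcal D}d^{r+1}\ll(a/k)^{r+1}$. If $k\le4(r+4)$, this holds because each $d$ divides an element of $S$. If $k>4(r+4)$, any $d,d'\in\mathcal D$ have at least $k/2$ common multiples in $S$, so their least common multiple is at most $2a/k$. The numbers $1/d$ are therefore at least $k/(2a)$ and differ by at least $k/(2a)$. So the $i$th largest $d$ is at most $2a/(ik)$, which proves the claim.

By \eqref{holder}, these poles contribute $O(\sqrt k\,\rho\,Tk^{-r-1})=O(T/X)$ to \eqref{omega}.
\end{proof}

The next lemma passes from $S$ to an arbitrary superset.

\begin{lem}\label{inherit}
Let $X\ge1$ be an integer and let $K\ge1$. Suppose that $g(y)\ge-KX$ for $0\le y<X$ and $g(y)\ge y$ for $y\ge X$. Then for every set $A'$ and every $n\ge100K^2X^2$,
\[
\sum_{y\ge0}g(y)\,p_{A'}(n-y)>0.
\]
\end{lem}

\begin{proof}
Put $R=p_{A'}$, $\nu=\sum_{0\le y<X}R(n-y)$ and $\tau=\sum_{y\ge X}yR(n-y)$. The term $y=n$ shows that $\tau>0$. For $y\le n$,
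\[
\sum_{\max(0,y-X)<j\le y}\sigma(j)\le y\sum_{d\le y}\frac1d\Bigl(\frac Xd+1\Bigr)\le y\ell,
\qquad \ell=2X+1+\log n.
\]
Adding the inequalities \eqref{rec} for $n,n-1,\dots,n-X+1$, we obtain
\[
(n-X)\nu\le\ell(X\nu+\tau).
\]
The hypothesis gives $KX\le\sqrt n/10$ and $\ell\le\sqrt n$, so $n-X-\ell X>KX\ell$. Hence $KX\nu<\tau$. The sum in the lemma is at least $\tau-KX\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unif}]
Let $S=A\cap[1,a]$. Lemma~\ref{waves} gives $f(y)\ge\psi(y)/2$ for $y\ge2C_0T$, which proves the last assertion.

Now put $X=\lfloor\sqrt n/30\rfloor$. If $C_r$ is large enough, then $X\ge2C_0T$. Since $\psi(y)-\psi(y-1)\le\psi'(y)=\kappa\psi(y)/y$ and $\kappa\le T$, Lemma~\ref{waves} yields
\begin{align*}
f(y)&\ge\tfrac12\psi(y),&|\Delta f(y)|&\le3C_0\tfrac TX\psi(y)&&(y\ge X),\\
f(y)&\ge-\tfrac12\psi(X),&|\Delta f(y)|&\le3C_0\tfrac TX\psi(X)&&(0\le y<X).
\end{align*}
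Let $t=12C_0T/X$. As $\psi(y)\ge y\psi(X)/X$ for $y\ge X$, both functions
\[
g_\pm=\frac{4X}{\psi(X)}\Bigl(f\pm\frac{\Delta f}{t}\Bigr)
\]
satisfy the hypotheses of Lemma~\ref{inherit} with $K=3$. Taking $A'=A\setminus S$, we get $|\Delta^{r+1}p_A(n)|<t\,\Delta^rp_A(n)$, as required.
\end{proof}

\section{Proofs of Theorems~\ref{sharp} and~\ref{const}}\label{sec4}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $D=(r+1)!$, and let $d\equiv1\pmod D$ be large. Put
\[
S=\{d,d+D,\dots,d+(r+1)D\},\qquad a=\max S.
\]
These $r+2$ numbers are pairwise coprime, so $S$ has property $P_r$. In the notation of Section~\ref{sec3}, partial fractions give, for $x\ge0$,
\[
f(x)=\frac x\Pi+c_0+\varphi(x),\qquad \varphi(x)=\sum_{\zeta\ne1}c_\zeta\zeta^{-x},\qquad c_0=O(d/\Pi).
\]
Here, if $\zeta^b=1$ with $b\in S$,
\[
c_\zeta=\frac{(1-\zeta)^r}{b\prod_{b'\in S\setminus\{b\}}(1-\zeta^{b'})}.
\]
H\"older's inequality gives $\sum|c_\zeta|\ll d^r$. For $\zeta_0=e^{\pi i(d+1)/d}$ we have $|1-\zeta_0|\ge1$ and $\zeta_0^{d+jD}=e^{\pi ijD/d}$, so $|c_{\zeta_0}|\gg d^r$.

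The poles are at mutual distance $\gg d^{-2}$. Summing geometric series, we find that
\[
\sum_{x=1}^X\varphi(x)=O(d^{r+2}),\qquad
\sum_{x=1}^X\varphi(x)\zeta_0^x=Xc_{\zeta_0}+O(d^{r+2}).
\]
Suppose $X\ge d^3$. The second formula gives $\sum_{x\le X}|\varphi(x)|\gg Xd^r$, and the first shows that about half of this sum comes from negative values. Since $|\varphi|\ll d^r$, there is $\eta=\eta(r)>0$ such that $\varphi(x)\le-2\eta d^r$ for at least $\eta X$ values $x\in[1,X]$. After decreasing $\eta$, the same holds for $\varphi(x)-\varphi(x-1)$, whose coefficients are $(1-\zeta)c_\zeta$.

If $Y\subseteq[1,X]$, $n>2X+2a$ and $A=S\cup\{n-x:x\in Y\}$, then a partition of size at most $n$ uses at most one of the new parts. Therefore
\begin{equation}\label{one}
\Delta^rp_A(n)=f(n)+\sum_{x\in Y}f(x),\qquad
\Delta^{r+1}p_A(n)=\Delta f(n)+\sum_{x\in Y}\Delta f(x).
\end{equation}

Take $X=\lfloor\eta d^{2r+2}/2\rfloor$. As $\Pi\ge d^{r+2}$, the set $Y$ of $x\in[1,X]$ with $f(x)\le-\eta d^r$ has at least $\eta X$ elements. Its largest element proves (1). For $n=\lfloor\eta^2Xd^{2r+2}/2\rfloor$, formula \eqref{one} gives
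\[
\Delta^rp_A(n)\le n/\Pi+O(d^r)-\eta^2Xd^r<0,
\]
which proves (2).

For (3), take $X=\lfloor\sqrt n\rfloor$ and let $Y$ be the set of $x\in[1,X]$ with $\Delta f(x)\le-\eta d^r$. Then \eqref{one} gives $|\Delta^{r+1}p_A(n)|\gg\sqrt n\,d^r$ and
\[
|\Delta^rp_A(n)|\ll n/\Pi+Xd^r\ll nd^{-r-2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{const}]
Let $S$ be a finite set with property $P_{r+1}$, and put $\kappa=|S|-r-1$ and $f=\Delta^rp_S$. The generating functions of $f$ and $\Delta f$ have poles of order $\kappa+1$ and $\kappa$ at $1$, and of order at most $\kappa-1$ elsewhere. Hence, for some $c>0$,
\[
f(y)\sim cy^\kappa,\qquad \Delta f(y)\sim c\kappa y^{\kappa-1}.
\]
This settles the case of finite $A$.

Suppose that $A$ is infinite. It has a finite subset $S$ with property $P_{r+1}$: take any $r+2$ elements, and add $r+2$ non-multiples of each $d\geq 2$ dividing one of them. By enlarging $S$ we may make $\kappa\ge3$ as large as we like. Put
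\[
R=p_{A\setminus S},\qquad \nu_j=\sum_{y\ge0}(y+1)^jR(n-y).
\]
Writing $n=y+(n-y)$ and applying \eqref{rec}, we get $n\nu_j\le\sum_yh_j(y)R(n-y)$, where
\[
h_j(y)=y(y+1)^j+\sum_{i=1}^y\sigma(i)(y-i+1)^j\sim\frac{\pi^2}6\,\frac{y^{j+2}}{(j+1)(j+2)}.
\]
The last step uses $\sum_{i\le y}\sigma(i)\sim\pi^2y^2/12$ and partial summation.

In particular $\nu_0=O(\nu_2/n)$. It follows that if $j\ge2$ and $h(y)\sim c'y^j$, then $\sum_yh(y)R(n-y)\sim c'\nu_j$ as $n\to\infty$. Thus
\[
\Delta^rp_A(n)\sim c\nu_\kappa,\qquad \Delta^{r+1}p_A(n)\sim c\kappa\nu_{\kappa-1},\qquad
n\nu_{\kappa-2}\le\frac{\pi^2/6+o(1)}{\kappa(\kappa-1)}\,\nu_\kappa.
\]
By the Cauchy--Schwarz inequality, $\nu_{\kappa-1}^2\le\nu_{\kappa-2}\nu_\kappa$. So the upper limit in the theorem is at most $\frac\pi{\sqrt6}\sqrt{\kappa/(\kappa-1)}$. Now let $\kappa\to\infty$.
\end{proof}

\section{A positivity property in two variables}\label{sec5}

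Let $\chi_j=\chi_j(z)=z^j+z^{j-2}+\dots+z^{-j}$. The Clebsch--Gordan formula reads
\begin{equation}\label{CG}
\chi_i\chi_j=\chi_{|i-j|}+\chi_{|i-j|+2}+\dots+\chi_{i+j}.
\end{equation}
We work with series $H$ in $q$ whose coefficients are real Laurent polynomials invariant under $z\mapsto z^{-1}$. Each such series can be written as
\[
H=\sum_{j\ge0}\langle H\rangle_j\,\chi_j,\qquad \langle H\rangle_j=[z^j]H-[z^{j+2}]H.
\]
The same formula gives $\langle H\rangle_{-1}=0$. Write $H\preceq H'$ if every $\langle H'-H\rangle_j$ with $j\ge0$ has nonnegative coefficients. For series in $q$ alone this is the coefficientwise order. By \eqref{CG}, the order is preserved under multiplication by a series $\succeq0$.

Put
\[
\beta_b=\frac1{(1-zq^b)(1-z^{-1}q^b)}=\sum_{j\ge0}\chi_jq^{bj},\qquad
\gamma_{b,b'}=\sum_{i,j\ge0}\chi_{i+j}\,q^{bi+b'j}.
\]
The following consequences of \eqref{CG} will be used repeatedly:
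\begin{align}
\beta_b\beta_{b'}&=\frac{\gamma_{b,b'}}{1-q^{b+b'}},\label{pair}\\
\langle\beta_s\chi_j\rangle_m&=q^{s|m-j|}+q^{s(|m-j|+2)}+\dots+q^{s(m+j)},\label{mult}\\
\chi_j\,\beta_s&\preceq\chi_j(q^s)\,\beta_s.\label{absorb}
\end{align}
Here \eqref{absorb} follows from \eqref{mult} and $\langle\beta_s\rangle_m=q^{sm}$. It allows us to replace a character by a function of $q$ alone.

Let $\mathcal U$ be the set of finite or infinite products of factors $\beta_b$ and $\gamma_{b,b'}$ in which all indices are distinct and greater than $s$. Every $U\in\mathcal U$ satisfies $U\succeq1$.

\begin{lem}\label{deriv}
There are power series $K$ and $L$ in $q$, depending only on $s$, with nonnegative coefficients satisfying $[q^y]K=O(y^2)$ and $[q^y]L=O(y)$, such that $q^s$ divides $L$ and, for all $U\in\mathcal U$,
\begin{equation}\label{KL}
\beta_s\,q\frac{\partial U}{\partial q}\preceq K\beta_sU,\qquad
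\beta_s\sum_{j\ge1}j\,([z^j]U)\,\chi_{j-1}\preceq L\beta_sU.
\end{equation}
\end{lem}

\begin{proof}
We have
\[
q\frac{\partial}{\partial q}\log\beta_b=\sum_{j\ge1}b(z^j+z^{-j})q^{bj},\qquad
z\frac{\partial}{\partial z}\log\beta_b=(z-z^{-1})\sum_{j\ge1}\chi_{j-1}q^{bj},
\]
and $z^j+z^{-j}\preceq\chi_j$. By \eqref{pair}, replacing $\beta_b\beta_{b'}$ by $\gamma_{b,b'}$ decreases the first logarithmic derivative and does not change the second. Since $U\succeq0$, we get
\begin{align*}
q\frac{\partial U}{\partial q}&\preceq U\sum_{b>s,\ j\ge1}b\chi_jq^{bj},\\
\sum_{j\ge1}j([z^j]U)\chi_{j-1}=\frac{z}{z-z^{-1}}\frac{\partial U}{\partial z}&\preceq U\sum_{b>s,\ j\ge1}\chi_{j-1}q^{bj}.
\end{align*}
By \eqref{absorb}, the inequalities \eqref{KL} hold with
\[
K=\sum_{b>s,\ j\ge1}b\,\chi_j(q^s)q^{bj},\qquad L=\sum_{b>s,\ j\ge1}\chi_{j-1}(q^s)q^{bj}.
\]
A pair $(b,j)$ contributes to $q^y$ only if $|y-bj|\le sj$. This forces $j\le y$ and $|b-y/j|\le s$. So at most $(2s+1)y$ pairs contribute, and each has $b\le y+s$. Finally, every exponent in $L$ exceeds $s$.
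\end{proof}

The next lemma is the two-variable counterpart of Lemma~\ref{inherit}.

\begin{lem}\label{key}
Let $\kappa\ge2$, and let $F$ be a real power series in $q$ with $\liminf_{y\to\infty}y^{-\kappa}[q^y]F>0$. There are $N,c>0$, depending only on $F$, $\kappa$ and $s$, with the following property. For $U\in\mathcal U$, $m\ge0$ and $n-sm\ge N$, the coefficients of $q^n$ in
\[
\langle F\beta_sU\rangle_m\qquad\text{and}\qquad[z^m]F\beta_sU
\]
are both at least $c(n-sm)^\kappa$.
\end{lem}

\begin{proof}
Let $W=\sum_{y\ge0}(y+1)^\kappa q^y$. Choose $\varepsilon>0$ and a polynomial $Q(q)\succeq0$ with $F+Q\succeq2\varepsilon W$. Since $\kappa\ge2$, there is an integer $J\geq1$ with $QK\preceq\varepsilon JW$.

Let $U'$ be the sum of the terms of $U$ of degree less than $J$ in $q$. Then $J(U-U')\preceq q\,\partial U/\partial q$, and Lemma~\ref{deriv} gives
\[
Q\beta_s(U-U')\preceq J^{-1}QK\beta_sU\preceq\varepsilon W\beta_sU.
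\]
Since $U\succeq1$, it follows that
\begin{equation}\label{keyineq}
F\beta_sU\succeq\varepsilon W\beta_sU-Q\beta_sU'\succeq\varepsilon W\beta_s-Q\beta_sU'.
\end{equation}
The coefficients of $q^n$ in $\langle W\beta_s\rangle_m$ and in $[z^m]W\beta_s$ are at least $(n-sm)^\kappa$.

Only characters $\chi_j$ with $j<J$ occur in $U'$. So by \eqref{mult}, $\langle Q\beta_sU'\rangle_m$ is a polynomial of degree at most $sm+(s+1)J+\deg Q$. It does not contribute to $q^n$ when $n-sm$ is large, which proves the first bound.

Every monomial of $\beta_s$ has coefficient $1$, and the sum of all coefficients of $QU'$ is bounded independently of $U$. Hence the coefficients of $Q\beta_sU'$ are uniformly bounded, and \eqref{keyineq} gives the second bound.
\end{proof}

\section{The generating function of $B_A(m,n)-B_A(m+1,n)$}\label{sec6}

Fix a balanced family of $k$ pairs in $A$, and single out three of them, $\{b_1,b_2\}$, $\{b_3,b_4\}$ and $\{b_5,b_6\}$. Let $P_0$ be the product of $(1-q^{b+b'})^{-1}$ over these three pairs, and let $P_1$ be the same product over the other $k-3$ pairs.

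Let $U$ be the product of $\gamma_{b,b'}$ over those $k-3$ pairs and of $\beta_b$ over all $b\in A\setminus\{s\}$ lying in no pair. Put
\[
U_1=U\gamma_{b_1,b_2}\gamma_{b_3,b_4}\gamma_{b_5,b_6},\qquad
U_i=U\beta_{b_i}\cdots\beta_{b_6}\quad(2\le i\le6).
\]
All these series lie in $\mathcal U$, and $U_1\succeq U$. By \eqref{pair}, the generating function \eqref{gf} equals
\begin{equation}\label{H}
H=P_0P_1\beta_sU_1=P_1\beta_sU\beta_{b_1}\cdots\beta_{b_6}.
\end{equation}
Finally, put $Z_i=\prod_{l\le i}(1+q^{b_l})^{-2}$ and
\[
F_1=q^{b_1}Z_1P_0P_1,\qquad F_i=q^{b_i}Z_iP_1\quad(2\le i\le6),\qquad G=\frac{Z_6P_1}{1+q^s}.
\]
We write $\delta_m=[z^m]-[z^{m+1}]$ and $u_j=u_{-j}=[z^j]U$.

\begin{lem}\label{decomp}
For $m\ge0$,
\[
\delta_mH=G\sum_{i\ge0}q^{si}(u_{m-i}-u_{m+1+i})
+\sum_{i=1}^6\bigl(\langle F_i\beta_sU_i\rangle_{m-1}+\langle F_i\beta_sU_i\rangle_m\bigr).
\]
\end{lem}

\begin{proof}
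Let $w=z+2+z^{-1}$. From $1/\beta_b=(1+q^b)^2-wq^b$ we get
\[
\beta_b=\frac{1+wq^b\beta_b}{(1+q^b)^2}.
\]
Applying this successively to $b_1,\dots,b_6$ gives
\[
\beta_{b_1}\cdots\beta_{b_6}=Z_6+w\sum_{i=1}^6q^{b_i}Z_i\,\beta_{b_i}\cdots\beta_{b_6}.
\]
By \eqref{H} and \eqref{pair},
\[
H=Z_6P_1\beta_sU+w\sum_{i=1}^6F_i\beta_sU_i.
\]
For any symmetric series $V$ we have $\delta_m(wV)=\langle V\rangle_{m-1}+\langle V\rangle_m$. This gives the second sum in the lemma. Since $[z^i]\beta_s=q^{s|i|}/(1-q^{2s})$, we have
\[
\delta_i\beta_s=-\delta_{-1-i}\beta_s=\frac{q^{si}}{1+q^s}\qquad(i\ge0).
\]
Together with $\delta_m(\beta_sU)=\sum_{j\in\mathbb Z}u_j\,\delta_{m-j}\beta_s$, this gives the first sum.
\end{proof}

The first sum has no definite sign. We bound it by an expression of the same form as the other terms.

\begin{lem}\label{remainder}
Let $E=1+(2q^{-s}+1+q^s)L$. For $m\ge0$,
\[
\sum_{i\ge0}q^{si}(u_{m-i}+u_{m+1+i})\preceq\langle E\beta_sU\rangle_m.
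\]
\end{lem}

\begin{proof}
The left-hand side equals
\begin{equation}\label{split}
q^{sm}u_0+\sum_{j=1}^mq^{s(m-j)}u_j+\sum_{j>m}q^{s(j-m-1)}u_j+\sum_{j\ge1}q^{s(m+j)}u_j.
\end{equation}
Put
\[
V=\Bigl\langle\beta_s\sum_{j\ge1}u_j\chi_{j-1}\Bigr\rangle_m.
\]
By \eqref{mult}, the multiplier of $u_j$ in $V$ has lowest term $q^{s|m-j+1|}$ and highest term $q^{s(m+j-1)}$. Hence the three sums in \eqref{split} are bounded by $q^{-s}V$, $V$ and $q^sV$, respectively. Also $u_0=\langle U\rangle_0+u_2$, and
\[
q^{sm}\langle U\rangle_0\preceq\langle\beta_sU\rangle_m,\qquad q^{sm}u_2\preceq q^{-s}V.
\]
By Lemma~\ref{deriv}, $V\preceq\langle L\beta_sU\rangle_m$. Adding these bounds proves the lemma.
\end{proof}

\section{Proofs of Theorem~\ref{main}, Corollary~\ref{crit} and Theorem~\ref{rank}}\label{sec7}

\begin{proof}[Proof of Theorem~\ref{main}]
Since the family is balanced, $k\ge16$, and the poles of $P_0P_1$ and of $P_1$ at points other than $1$ have order at most $k-16$. We thus have the following table of pole orders.
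\[
\begin{array}{c|c|c}
&\text{at }q=1&\text{at other roots of unity}\\\hline
(1-q)P_0P_1&k-1&\le k-16\\
F_1&k&\le k-14\\
F_2,\dots,F_6&k-3&\le k-4\\
G&k-3&\le k-3
\end{array}
\]
All these rational functions are positive on $(0,1)$. So the coefficients of $q^y$ in the first three rows are asymptotic to positive multiples of $y^{k-2}$, $y^{k-1}$ and $y^{k-4}$, respectively, and $[q^y]G=O(y^{k-4})$.

By \eqref{H}, inequality \eqref{main1} follows from Lemma~\ref{key} applied to $(1-q)P_0P_1$ and $U_1$.

We turn to \eqref{main2}. When $n-sm$ is large, Lemma~\ref{key} shows that every term of the second sum in Lemma~\ref{decomp} has a nonnegative coefficient of $q^n$. We keep only $\langle F_1\beta_sU_1\rangle_m$.

Let $|G|$ be obtained from $G$ by taking absolute values of the coefficients. By Lemma~\ref{remainder} and $U\preceq U_1$, the first term in Lemma~\ref{decomp} is $\succeq-\langle|G|E\beta_sU_1\rangle_m$. Therefore
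\[
B_A(m,n)-B_A(m+1,n)\ge[q^n]\bigl\langle(F_1-|G|E)\,\beta_sU_1\bigr\rangle_m.
\]
Since $[q^y]E=O(y)$, the coefficients of $|G|E$ are $O(y^{k-2})$. Hence Lemma~\ref{key} applies to $F_1-|G|E$ with $\kappa=k-1$, and \eqref{main2} follows.

The constants depend only on $s$ and on the chosen pairs. For given $a$ there are finitely many such choices.
\end{proof}

For the remaining proofs, let $(\lambda,\mu)$ be counted by $B_A(m,n)$, where $m\ge0$, and put $v=n-sm$. Then
\begin{equation}\label{depth}
v=\sum_i(\lambda_i-s)+\sum_i(\mu_i+s).
\end{equation}
Given $m$, the pair is determined by $\mu$ and the parts of $\lambda$ greater than $s$. Any such data satisfying \eqref{depth} occur when $m\ge v$, because the required number of parts $s$ in $\lambda$ is then nonnegative. Let $g(v)$ be the coefficient of $x^v$ in \eqref{edge} with the factor $1-x^s$ omitted. We have shown that
\begin{equation}\label{stable}
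B_A(m,sm+v)\le g(v),\qquad\text{with equality if }m\ge v.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{crit}]
By symmetry, unimodality means that $B_A(m,n)\ge B_A(m+1,n)$ for all $m\ge0$. If $m\ge v=n-sm$, then \eqref{stable} gives
\[
B_A(m,n)-B_A(m+1,n)=g(v)-g(v-s),
\]
which is the coefficient of $x^v$ in \eqref{edge}. Each $v\ge0$ occurs in this way for infinitely many $n$, so the condition is necessary.

By Theorem~\ref{main}, the difference is positive whenever $v\ge N$. If $v<N$ and $n\ge(s+1)N$, then $m>v$. So the nonnegativity of the first $N$ coefficients is sufficient.

If $2s\in A$, the factor $1-x^s$ in \eqref{edge} cancels. If $s=1$ and $2\notin A$, the coefficient of $x$ is $-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rank}]
Let $A_d=A\cap[1,d]$. The rank of a partition is the birank of its Durfee symbol. Sorting by the side $d$ of the Durfee square, we get
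\[
N_A(m,n)-N_A(m+1,n)=\sum_{d\ge0}e_d,
\]
where
\[
e_d=B_{A_d}(m,n-d^2)-B_{A_d}(m+1,n-d^2).
\]
Choose $a$ such that $A_a$ contains a balanced family, let $N$ be as in Theorem~\ref{main}, and put $v=n-sm$.

The same $N$ serves for all $A_d$ with $d\ge a$. For these $d$ we thus have $e_d\ge0$ unless $0\le v-d^2<N$. There are boundedly many such $d$, and by \eqref{stable} each of the corresponding $e_d$ is bounded. For $d<a$, formula \eqref{depth} gives $e_d\ge-(v+1)^{2a}$. So the negative terms have sum $O(v^{2a})$, uniformly in $m$.

Since $A$ is infinite, we can add pairs to the family until it has $2a+2$ or more of them, and it remains balanced. Fix $d\geq a$ such that $A_d$ contains the enlarged family. By \eqref{main2}, $e_d\gg v^{2a+1}$ for large $v$, uniformly in $m$. Hence the whole sum is positive once $v$ is large.
\end{proof}

\section{Open problems}\label{sec8}

The number $16$ in the definition of a balanced family comes from the proof, and we do not expect it to be optimal. The obstruction mentioned in the introduction comes from the singularity of \eqref{gf} at $z=q=-1$.

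\begin{prob}
Find a necessary and sufficient arithmetic condition on $A$ for the inequality $B_A(m,n)>B_A(m+1,n)$ to hold whenever $m\ge0$ and $n-sm$ is large.
\end{prob}

The natural generating function for a crank with parts in $A$ is \eqref{gf} multiplied by $\prod_{b\in A}(1-q^b)$. At $z=1$ it reduces to the generating function of $p_A(n)$. Identity \eqref{pair} absorbs only one numerator factor for every two parts, so the argument of Section~\ref{sec5} does not apply to this product.

\begin{prob}
For which sets $A$ does the analogue of Theorem~\ref{main} hold for the coefficients of
\[
\prod_{b\in A}\frac{1-q^b}{(1-zq^b)(1-z^{-1}q^b)}\ ?
\]
\end{prob}

\end{document}
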